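\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\titleformat{\section}[hang]{\scshape\large\filcenter}{\S\thesection}{4pt}{}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ex}{\mathop{\mathbb{E}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathsf{U}}

\begin{document}

\begin{center}
\Large{\scshape A short proof of the quasipolynomial inverse theorem\\ for the $\UU^4(\F_p^n)$ norm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof, valid for every prime $p$, of Mili\'cevi\'c's quasipolynomial inverse theorem for the $\UU^4(\F_p^n)$ norm. The heart of the problem is to correct an approximately linear system of linear maps to an exactly linear one. We do this by gluing the system to its own reflection and applying the Loomis--Whitney inequality to the kernels of the resulting errors. No Bogolyubov-type theorem, regularity lemma, bilinear variety or further entropy argument is needed: the only deep input is the polynomial Freiman--Ruzsa theorem, through two of its standard corollaries.
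\end{abstract}

\section{Introduction}

Fix a prime $p$. We write $\mathbb{D}$ for the closed unit disc in $\mathbb{C}$, $\mathbb{T} = \mathbb{R}/\mathbb{Z}$ and $\on{e}(t) = e^{2\pi i t}$. The objects of interest are the following.

\begin{defin}
Let $G$ be a finite-dimensional vector space over $\F_p$. For $f : G \to \mathbb{C}$, put $\partial_a f(x) = f(x+a)\overline{f(x)}$. The \textit{uniformity norms} of $f$ are given by
\[\|f\|_{\UU^k}^{2^k} = \ex_{x, a_1, \dots, a_k \in G} \partial_{a_1} \dots \partial_{a_k} f(x).\]
For $q : G \to \mathbb{T}$, put $\Delta_a q(x) = q(x+a) - q(x)$. We call $q$ a \textit{non-classical polynomial} of degree at most $k$ if $\Delta_{a_1} \dots \Delta_{a_{k+1}} q = 0$ for all $a_1, \dots, a_{k+1}$.
\end{defin}

These norms come from Gowers's proof of Szemer\'edi's theorem~\cite{Gow1, Gow2}. A bounded function on $\F_p^n$ with large $\UU^k$ norm correlates with the phase of a non-classical polynomial of degree at most $k-1$. This was shown for $k = 3$ by Green and Tao~\cite{GT} and Samorodnitsky~\cite{Sam}, and in general by Bergelson, Tao and Ziegler~\cite{BTZ, TZ1, TZ2}.

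\medskip
\noindent\textbf{Quantitative aspects.} For $k = 3$, the correlation is polynomial, by work of Gowers, Green, Manners and Tao~\cite{GGMT1, GGMT2}. For $k = 4$, the first bounds are due to Gowers and Mili\'cevi\'c~\cite{GM} when $p \geq 5$, and to Tidor~\cite{Tidor} when $p \leq 3$. Mili\'cevi\'c~\cite{Mil} then obtained a quasipolynomial bound. Our purpose is to give a simple proof of his theorem, in the following form.

\begin{theorem}[Inverse theorem for $\UU^4$ norm]\label{main}
Let $\delta \in (0,1]$ and let $f : \F_p^n \to \mathbb{D}$ satisfy $\|f\|_{\UU^4} \geq \delta$. Then some non-classical polynomial $q : \F_p^n \to \mathbb{T}$ of degree at most $3$ satisfies
\[\Big|\ex_{x} f(x) \on{e}(q(x))\Big| \geq \exp\big(-O(\log^4(2/\delta))\big).\]
\end{theorem}

\noindent\textbf{Remark.} All implicit constants may depend on $p$, and on nothing else. In~\cite{Mil}, the exponent $4$ is an unspecified constant.

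\medskip
\noindent\textbf{Comparison with previous works.} The proof in~\cite{Mil} has eight steps. It uses an abstract Balog--Szemer\'edi--Gowers argument twice, as well as the robust Bogolyubov--Ruzsa lemma, a bilinear Bogolyubov argument, the algebraic regularity method and an extension theorem for maps on bilinear varieties. The same strategy was later carried out for all $\UU^k$ with $k \leq p$ in~\cite{MilUk}. Peluse~\cite{Pel} gave a shorter proof for $\UU^4$ and $p \geq 5$, but with an exponential bound. Very recently, Green and Peluse~\cite{GP} obtained a polynomial bound, which is stronger than Theorem~\ref{main} and which we do not recover. Their argument rests on an entropic covering theorem for subspaces, followed by the solution of a cohomological problem, and this part of their paper takes some eighteen pages. They also report a similar result for $p \geq 5$ by Albinhassan, Kelbel, Mercuri and Michalewski, whose manuscript we have not seen.

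In the present paper, the corresponding work is done in Sections~\ref{secsystem}--\ref{secreflect}, in about three pages of linear algebra and counting. As in~\cite{Mil}, we pass through a structure theorem for \textit{Freiman bihomomorphisms}. These are maps defined on a subset of $G \times G$ whose restrictions to all rows and all columns are Freiman homomorphisms.

\begin{theorem}[Structure theorem for Freiman bihomomorphisms]\label{bihom}
Let $G$ and $H$ be finite-dimensional vector spaces over $\F_p$, let $A \subseteq G \times G$ have density $\delta > 0$, and let $\varphi : A \to H$ be a Freiman bihomomorphism. Then some map $\Phi : G \times G \to H$, affine in each variable, agrees with $\varphi$ on at least $\exp(-O(\log^2(2/\delta)))|G|^2$ points of $A$.
\end{theorem}

\noindent\textbf{Brief overview of the proof.} There are three steps.

\begin{itemize}
\item[\textbf{Step 1.}] \textit{Getting almost all additive quadruples respected.} The columns of $\varphi$ give linear maps $\phi_x : G \to H$. A random choice produces a dense set $X$ and subspaces $U_x$ of small codimension such that, for almost all additive quadruples in $X$, the map $\phi_{x_1} - \phi_{x_2} - \phi_{x_3} + \phi_{x_4}$ vanishes on $U_{x_1} \cap \dots \cap U_{x_4}$.

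\item[\textbf{Step 2.}] \textit{Making antipodal sums agree.} After shrinking the subspaces, we find linear maps $\sigma_z$ such that $\phi_x + \phi_{z-x} = \sigma_z$ on $U_x \cap U_{z-x}$ for many pairs $(x,z)$.

\item[\textbf{Step 3.}] \textit{Correcting the maps by reflection.} We replace $\phi_x$ by a linear map equal to $\phi_x$ on $U_x$ and to $\sigma_z - \phi_{z-x}$ on $U_{z-x}$. An additive quadruple and its reflection under $x \mapsto z - x$ form a cube, and the error of the new maps on the quadruple can be computed from any face of that cube. So each face determines the kernel of the error, up to a short list of possibilities. The Loomis--Whitney inequality then shows that many cubes have the same kernel $K$. On $K$, the new maps form an ordinary approximate homomorphism, whose structure is known.
\end{itemize}

Several ingredients are borrowed. The notion of respectedness, the random subspaces in Step 1 and the use of common extensions of two partially defined maps are from~\cite{Mil}. The choice of $X$ is an instance of Gowers's dependent random choice. The problem of correcting an approximately linear system in the rank metric goes back to Kazhdan and Ziegler~\cite{KZ}. The closest work to Steps 2 and 3 is~\cite{GP}: the goal of Step 2 is a one-sided analogue of Problem 4.2 there, and Proposition 1.3 there is a sharper and deeper relative of the way we use Lemma~\ref{popular}. To our knowledge, what is new here is the counting argument in Step 2 and the combination of reflection with the Loomis--Whitney inequality in Step 3.

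\medskip
\noindent\textbf{Paper organization.} Section~\ref{secprelim} lists the results we quote. Sections~\ref{secsystem}--\ref{secreflect} carry out the three steps, and Section~\ref{secbihom} deduces Theorem~\ref{bihom}. The passage to Theorem~\ref{main} is known, and is largely quoted as a black box in~\cite{Mil}; we prove it in full in Section~\ref{secinverse}.

\section{Preliminaries}\label{secprelim}

\textbf{General notation and terminology.} Throughout, $G$ and $H$ are finite-dimensional vector spaces over $\F_p$. An \textit{additive quadruple} is a quadruple $(x_1, x_2, x_3, x_4)$ with $x_1 - x_2 - x_3 + x_4 = 0$. There are $|G|^3$ of them in $G$. By the Cauchy--Schwarz inequality, a set of density $\alpha$ contains at least $\alpha^4|G|^3$ of them. A map $\tau$ \textit{respects} such a quadruple if $\tau(x_1) - \tau(x_2) - \tau(x_3) + \tau(x_4) = 0$, and is a \textit{Freiman homomorphism} if it respects every additive quadruple in its domain. The \textit{columns} of $A \subseteq G \times G$ are the sets $\{y : (x,y) \in A\}$, and its \textit{rows} are the sets $\{x : (x,y) \in A\}$.

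We quote two standard corollaries of the polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao~\cite{GGMT1, GGMT2}. (The first is obtained by applying that theorem and the Balog--Szemer\'edi--Gowers theorem to the graph of $\tau$.)

\begin{theorem}[Approximate homomorphisms]\label{pfr}
Let $X \subseteq G$ and suppose that $\tau : X \to H$ respects at least $\varepsilon|G|^3$ additive quadruples. Then $\tau$ agrees with an affine map $G \to H$ on at least $(\varepsilon/2)^{O(1)}|G|$ elements of $X$.
\end{theorem}

\begin{theorem}[Inverse theorem for $\UU^3$ norm]\label{u3}
If $g : G \to \mathbb{D}$ has $\|g\|_{\UU^3} \geq \varepsilon$, then $|\ex_x g(x) \on{e}(q(x))| \geq (\varepsilon/2)^{O(1)}$ for some non-classical polynomial $q$ of degree at most $2$.
\end{theorem}

We also use two facts from linear algebra.
\begin{itemize}
\item \textit{Gluing.} If linear maps $\rho, \rho' : G \to H$ agree on the intersection of subspaces $U$ and $U'$, then some linear map $G \to H$ equals $\rho$ on $U$ and $\rho'$ on $U'$.
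\item \textit{Counting.} A subspace of codimension at most $m$ is contained in at most $p^{m^2}$ subspaces, since every subspace of the quotient is spanned by $m$ vectors.
\end{itemize}

Finally, the Loomis--Whitney inequality~\cite{LW} states that every $S \subseteq G^4$ satisfies $|S|^3 \leq \prod_{j=1}^4 |\pi_j(S)|$, where $\pi_j : G^4 \to G^3$ omits the $j$th coordinate. We refer to the fibres of the maps $\pi_j$ as \textit{axis-parallel lines}.

\begin{lemma}\label{popular}
Let $\Omega \subseteq G^4$ have density $\beta > 0$, and let $\kappa$ be a function on $\Omega$ that takes at most $L$ values on each axis-parallel line. Then $\kappa$ is constant on a set of density at least $(\beta/L)^4$ in $G^4$.
\end{lemma}

\begin{proof}
For each value $K$, let $\beta_K$ be the density of $\kappa^{-1}(K)$ in $G^4$, and let $\beta_{K,j}$ be the density of $\pi_j(\kappa^{-1}(K))$ in $G^3$. The hypothesis gives $\sum_K \beta_{K,j} \leq L$ for each $j$. The Loomis--Whitney and AM--GM inequalities give $\beta_K^{3/4} \leq \frac14 \sum_j \beta_{K,j}$. Hence
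\[\beta = \sum_K \beta_K \leq \max_K \beta_K^{1/4} \sum_K \beta_K^{3/4} \leq L \max_K \beta_K^{1/4}. \qedhere\]
\end{proof}

\section{Getting almost all additive quadruples respected}\label{secsystem}

Suppose that each $x$ in a set $X \subseteq G$ is assigned a linear map $\phi_x : G \to H$ and a subspace $U_x \leq G$. For an additive quadruple $F = (x_1, x_2, x_3, x_4)$ in $X$, write
\[\phi(F) = \phi_{x_1} - \phi_{x_2} - \phi_{x_3} + \phi_{x_4}, \qquad U(F) = U_{x_1} \cap U_{x_2} \cap U_{x_3} \cap U_{x_4}.\]
We say that $F$ is \textit{respected} if $\phi(F)$ vanishes on $U(F)$.

\begin{defin}
Let $\alpha > 0$ and let $d$ be a positive integer. We call $(\phi_x, U_x)_{x \in X}$ an \textit{$(\alpha, d)$-system} if $X$ has density $\alpha$, every $U_x$ has codimension at most $d$, and at most $\frac{1}{100}\alpha^{12}|G|^3$ additive quadruples in $X$ fail to be respected.
\end{defin}

\begin{proposition}\label{step1}
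Let $\varphi : A \to H$ be a Freiman bihomomorphism on a set $A \subseteq G \times G$ of density $\delta > 0$. Then there is an $(\alpha, d)$-system $(\phi_x, U_x)_{x \in X}$, with $\alpha \geq (\delta/2)^{O(1)}$ and $d = O(\log(2/\delta))$, such that for each $x \in X$ the map $y \mapsto \varphi(x,y) - \phi_x(y)$ is constant on a set of at least $(\delta/2)^{O(1)}|G|$ elements of the column of $x$.
\end{proposition}

\begin{proof}
Let $X_0$ index the columns of density at least $\delta/2$, so $|X_0| \geq \delta|G|/2$. For each $x \in X_0$, Theorem~\ref{pfr} gives a linear map $\phi_x$ and an element $t_x \in H$ such that $\varphi(x,y) = \phi_x(y) + t_x$ for at least $(\delta/2)^{O(1)}|G|$ elements $y$. Let $A' \subseteq A$ be the set of all these points $(x,y)$, and let $\gamma \geq (\delta/2)^{O(1)}$ be its density. Let $r$ be the least integer with $p^{-r} \leq \frac{1}{100}(\gamma/2)^{13}$, and put $d = 2r$.

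Choose $y \in G$ and a linear map $\pi : H \to \F_p^{d}$ uniformly and independently at random, and set
\[X = \{x : (x,y) \in A'\}, \qquad U_x = \ker(\pi \circ \phi_x).\]
Fix an additive quadruple $F = (x_1, x_2, x_3, x_4)$ in $X_0$. We claim that the probability that $F$ lies in $X$ and is not respected is at most $p^{-r}$.

Suppose first that $\on{rank} \phi(F) > r$. If $F$ lies in $X$, then $\phi(F)(y) = -(t_{x_1} - t_{x_2} - t_{x_3} + t_{x_4})$, because $\varphi$ is a Freiman homomorphism on the row of $y$. This equation holds with probability at most $p^{-r}$. Now suppose that $\on{rank} \phi(F) \leq r$. Outside an event of probability at most $p^r p^{-d} = p^{-r}$, the map $\pi$ is injective on the image of $\phi(F)$. In that case $F$ is respected, since $\pi \circ \phi(F)$ vanishes on $U(F)$.

Thus the expected number of additive quadruples in $X$ that are not respected is at most $p^{-r}|G|^3$. The density $\alpha$ of $X$ is at least $\gamma/2$ with probability at least $\gamma/2$. So for some outcome we have $\alpha \geq \gamma/2$, while that number is at most $(2/\gamma)p^{-r}|G|^3 \leq \frac{1}{100}\alpha^{12}|G|^3$.
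\end{proof}

\section{Making antipodal sums agree}\label{secsums}

We identify a point $(x,y,h,k) \in G^4$ with the \textit{cube} whose vertices are
\[(x_1, x_2, x_3, x_4) = (x,\ x+h,\ x+k,\ x+h+k), \qquad (y_1, y_2, y_3, y_4) = (y+h+k,\ y+k,\ y+h,\ y).\]
All four antipodal pairs $(x_i, y_i)$ have the same sum $z = x+y+h+k$, which we call the \textit{sum} of the cube. Specifying a cube is the same as specifying $z$ and the additive quadruple $(x_1, x_2, x_3, x_4)$. By the \textit{faces} of the cube we mean the four additive quadruples
\begin{align*}
F_1 &= (x_1, x_2, x_3, x_4) = (x,\ x+h,\ x+k,\ x+h+k), & F_3 &= (x_1, x_2, y_4, y_3) = (x,\ x+h,\ y,\ y+h),\\
F_2 &= (y_4, y_3, y_2, y_1) = (y,\ y+h,\ y+k,\ y+h+k), & F_4 &= (x_1, x_3, y_4, y_2) = (x,\ x+k,\ y,\ y+k).
\end{align*}
Note that $F_1, F_2, F_3, F_4$ do not depend on the coordinates $y, x, k, h$, respectively.

\begin{proposition}\label{step2}
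Let $(\phi_x, U_x)_{x \in X}$ be an $(\alpha, d)$-system. Then there are subspaces $U'_x \leq U_x$ of codimension at most $9d$ in $G$, linear maps $\sigma_z : G \to H$ for $z \in G$, and a set $\Omega \subseteq G^4$ of density at least $(\alpha/2)^{O(1)}p^{-O(d^2)}$, such that every cube in $\Omega$, with sum $z$, has the following properties:
\begin{itemize}
\item[\textbf{(i)}] its vertices lie in $X$ and its four faces are respected,
\item[\textbf{(ii)}] $\phi_{x_i} + \phi_{y_i} = \sigma_z$ on $U'_{x_i} \cap U'_{y_i}$ for $i = 1,2,3,4$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\varepsilon = \alpha^{12}/100$ and $L = p^{16d^2}$. For $z \in G$, let $X_z = X \cap (z - X)$, and for $x \in X_z$ write
\[\theta_{z,x} = \phi_x + \phi_{z-x}, \qquad V_{z,x} = U_x \cap U_{z-x}.\]
Call $x, u \in X_z$ \textit{$z$-compatible} if the additive quadruple $(x, u, z-u, z-x)$ is respected, that is, if $\theta_{z,x} = \theta_{z,u}$ on $V_{z,x} \cap V_{z,u}$. Whenever $u$ and $v$ are $z$-compatible, use gluing to fix a linear map $\sigma_{z,u,v} : G \to H$ that equals $\theta_{z,u}$ on $V_{z,u}$ and $\theta_{z,v}$ on $V_{z,v}$.

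Call $(z,x,u,v)$ a \textit{triangle} if $x,u,v \in X_z$ are pairwise $z$-compatible, and define its \textit{kernel} to be $\ker(\theta_{z,x} - \sigma_{z,u,v})$. By the definitions,
\begin{equation}\label{kernels}
\text{the kernel of $(z,x,u,v)$ contains both $V_{z,x} \cap V_{z,u}$ and $V_{z,x} \cap V_{z,v}$.}
\end{equation}
Call the triangle \textit{rare} if there are fewer than $\varepsilon|G|/L$ elements $v'$ for which $(z,x,u,v')$ is a triangle with the same kernel. Once $z, x, u$ are fixed, the first containment in~\eqref{kernels} leaves at most $L$ possible kernels, so at most $\varepsilon|G|$ choices of $v$ give a rare triangle. Hence there are at most $\varepsilon|G|^4$ rare triangles.

\begin{claim}\label{goodclaim}
Choose a cube and elements $u, v \in G$ uniformly and independently at random. With probability at least $\alpha^{12}/2$, the cube satisfies \textbf{(i)} and each $(z, x_i, u, v)$ is a triangle that is not rare.
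\end{claim}

\begin{proof}
Let $\alpha_z$ be the density of $X_z$, so $\ex_z \alpha_z = \alpha^2$. Given $z$, the six points $x_1, \dots, x_4, u, v$ all lie in $X_z$ with probability at least $\alpha_z^4 \cdot \alpha_z^2$. So this event has probability at least $\ex_z \alpha_z^6 \geq \alpha^{12}$.

We further need thirteen additive quadruples to be respected: the four faces, and the nine that express the compatibility of $u$ with $v$ and of each $x_i$ with $u$ and with $v$. Each of these is uniformly distributed among the additive quadruples in $G$, so the probability that it lies in $X$ and is not respected is at most $\varepsilon$. Likewise, each $(z, x_i, u, v)$ is uniform on $G^4$, so it is a rare triangle with probability at most $\varepsilon$. The claim follows since $\alpha^{12} - 17\varepsilon \geq \alpha^{12}/2$.
\end{proof}

Now choose further independent uniform elements $a_1, \dots, a_4 \in G$. Given any cube and any $u, v$ for which the event in Claim~\ref{goodclaim} holds, there is a probability of at least $(\varepsilon/L)^4$ that, for every $i$, the tuple $(z, x_i, u, x_i + a_i)$ is a triangle with the same kernel as $(z, x_i, u, v)$. When this happens, the second containment in~\eqref{kernels}, applied to the former triangle, shows that
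\begin{equation}\label{shifted}
\phi_{x_i} + \phi_{y_i} = \sigma_{z,u,v} \quad\text{on}\quad V_{z,x_i} \cap V_{z, x_i + a_i} = (U_{x_i} \cap U_{x_i + a_i}) \cap (U_{y_i} \cap U_{y_i - a_i}).
\end{equation}
By averaging, we may fix $u, v, a_1, \dots, a_4$ so that \textbf{(i)} and all four equalities~\eqref{shifted} hold for a set $\Omega$ of cubes of density at least $\frac12\alpha^{12}(\varepsilon/L)^4$. Take $\sigma_z = \sigma_{z,u,v}$ when this is defined, and $\sigma_z = 0$ otherwise. With the convention that $U_x = G$ for $x \notin X$, take
\[U'_x = U_x \cap \bigcap_{i=1}^4 \big(U_{x + a_i} \cap U_{x - a_i}\big).\]
Then~\eqref{shifted} implies \textbf{(ii)}.
\end{proof}

\section{Correcting the maps by reflection}\label{secreflect}

We can now show that a large part of any system is close in rank to an affine family of linear maps.

\begin{proposition}\label{step3}
Let $(\phi_x, U_x)_{x \in X}$ be an $(\alpha, d)$-system. Then there is an affine map $\Psi : G \to \on{Hom}(G,H)$ such that $\on{rank}(\phi_x - \Psi(x)) \leq 45d$ for at least $(\alpha/2)^{O(1)}p^{-O(d^2)}|G|$ elements $x \in X$.
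\end{proposition}

\begin{proof}
Take $U'_x$, $\sigma_z$ and $\Omega$ from Proposition~\ref{step2}. Let $Y_z$ be the set of $x \in X \cap (z - X)$ such that $\phi_x + \phi_{z-x} = \sigma_z$ on $U'_x \cap U'_{z-x}$. For each $z \in G$ and $x \in Y_z$, use gluing to fix a linear map $\psi_{z,x} : G \to H$ with
\begin{equation}\label{reflection}
\psi_{z,x} = \phi_x \ \text{ on } U'_x, \qquad \psi_{z,x} = \sigma_z - \phi_{z-x} \ \text{ on } U'_{z-x}.
\end{equation}
A cube in $\Omega$ with sum $z$ has $x_1, \dots, x_4 \in Y_z$, so we may define its \textit{error} to be
\[D = \psi_{z,x_1} - \psi_{z,x_2} - \psi_{z,x_3} + \psi_{z,x_4}.\]

\begin{claim}\label{faces}
For each face $F$ of a cube in $\Omega$, the error $D$ vanishes on $U'(F) = \bigcap_{w \in F} U'_w$.
\end{claim}

\begin{proof}
Each face contains one vertex of each antipodal pair $(x_i, y_i)$. We evaluate $\psi_{z,x_i}$ by the first formula in~\eqref{reflection} if that vertex is $x_i$, and by the second if it is $y_i$. The terms $\sigma_z$ cancel, and we get
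\begin{align*}
D &= \phi_{x_1} - \phi_{x_2} - \phi_{x_3} + \phi_{x_4} = \phi(F_1) &&\text{on } U'(F_1),\\
D &= -\phi_{y_1} + \phi_{y_2} + \phi_{y_3} - \phi_{y_4} = -\phi(F_2) &&\text{on } U'(F_2),\\
D &= \phi_{x_1} - \phi_{x_2} + \phi_{y_3} - \phi_{y_4} = \phi(F_3) &&\text{on } U'(F_3),\\
D &= \phi_{x_1} + \phi_{y_2} - \phi_{x_3} - \phi_{y_4} = \phi(F_4) &&\text{on } U'(F_4).
\end{align*}
The claim follows since the faces are respected and $U'(F) \leq U(F)$.
\end{proof}

Along any axis-parallel line in $G^4$, one of the faces $F$ stays fixed. By Claim~\ref{faces}, for all cubes of $\Omega$ on that line, $\ker D$ contains the same subspace $U'(F)$, of codimension at most $36d$. So $\ker D$ takes at most $p^{(36d)^2}$ values on the line. By Lemma~\ref{popular}, there is a single subspace $K$, of codimension at most $36d$, such that $\ker D = K$ for at least $\beta|G|^4$ cubes in $\Omega$, where $\beta \geq (\alpha/2)^{O(1)}p^{-O(d^2)}$.

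At least $\beta|G|^3$ of these cubes have the same sum $z$. For this $z$, the map $Y_z \to \on{Hom}(K,H)$ given by $x \mapsto \psi_{z,x}|_K$ respects at least $\beta|G|^3$ additive quadruples. By Theorem~\ref{pfr}, it agrees with an affine map $\Psi_0 : G \to \on{Hom}(K,H)$ on at least $(\beta/2)^{O(1)}|G|$ elements $x \in Y_z$. Let $\Psi(x)$ be the composition of $\Psi_0(x)$ with a fixed linear projection of $G$ onto $K$. For each of those elements $x$, we have $\phi_x = \psi_{z,x} = \Psi(x)$ on $K \cap U'_x$, which has codimension at most $45d$.
\end{proof}

\section{Structure theorem for Freiman bihomomorphisms}\label{secbihom}

\begin{proof}[Proof of Theorem~\ref{bihom}]
Call a subset of $G$ \textit{large} if its density is at least $\exp(-O(\log^2(2/\delta)))$. Propositions~\ref{step1} and~\ref{step3} give an affine map $\Psi : G \to \on{Hom}(G,H)$ and a large set $X'$ with the following property. For each $x \in X'$, the map $y \mapsto \varphi(x,y) - \Psi(x)(y)$ takes at most $p^{45d}$ values on a set of $(\delta/2)^{O(1)}|G|$ elements of the column of $x$, where $d = O(\log(2/\delta))$. This map is therefore equal to a constant $s_x$ on a subset $B_x$ of the column, with $|B_x| \geq (\delta/2)^{O(1)}|G|$.

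By averaging, there is $y_0$ for which $X'' = \{x \in X' : y_0 \in B_x\}$ is large. On $X''$, the map $x \mapsto s_x = \varphi(x,y_0) - \Psi(x)(y_0)$ is a Freiman homomorphism. By Theorem~\ref{pfr}, it agrees with an affine map $\tau : G \to H$ on a large subset of $X''$. For all $x$ in that subset and all $y \in B_x$, we have $\varphi(x,y) = \Psi(x)(y) + \tau(x)$. We take $\Phi(x,y)$ to be the right-hand side.
\end{proof}

\section{Inverse theorem for $\UU^4$ norm}\label{secinverse}

The arguments in this section are known in substance. They are due to Gowers~\cite{Gow1, Gow2}, Green and Tao~\cite{GT}, Samorodnitsky~\cite{Sam}, Gowers and Mili\'cevi\'c~\cite{GM} and, in low characteristic, Tidor~\cite{Tidor}.

Let $G = \F_p^n$, $\omega = \on{e}(1/p)$ and $\widehat{g}(\xi) = \ex_x g(x)\omega^{\xi \cdot x}$. Fix $f : G \to \mathbb{D}$. For a subspace $V \leq G$ and a map $T : G^3 \to \F_p$, write
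\[\Lambda_V(T) = \ex_{x \in G}\ \ex_{a,b,c \in V} \partial_a \partial_b \partial_c f(x)\, \omega^{T(a,b,c)}.\]
For any $g : G \to \mathbb{C}$ and $\xi \in G$, expanding the square and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{positive}
\ex_{x \in G}\ \ex_{a \in V} \partial_a g(x)\, \omega^{\xi \cdot a} = \ex_{x \in G} \Big|\ex_{a \in V} g(x+a)\, \omega^{\xi \cdot a}\Big|^2 \geq |\widehat{g}(\xi)|^2,
\end{equation}
with equality when $V = G$. Using~\eqref{positive} in each of the variables $a,b,c$ in turn, we see that
\begin{equation}\label{monotone}
\Lambda_V(T) \geq \Lambda_G(T) \quad\text{for every trilinear form $T$ and every subspace $V$.}
\end{equation}

\begin{proposition}\label{trilinear}
If $\|f\|_{\UU^4} \geq \delta$, then $\Lambda_G(T) \geq \exp(-O(\log^2(2/\delta)))$ for some trilinear form $T$.
\end{proposition}

\begin{proof}
We start with an observation of Gowers. Suppose that $g : G \to \mathbb{D}$, $B \subseteq G$ and $\tau : B \to G$ satisfy $\ex_a 1_B(a) |\widehat{\partial_a g}(\tau(a))|^2 \geq \varepsilon$. Writing $h_u(a) = 1_B(a)\omega^{\tau(a) \cdot u}$, we have
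\[\varepsilon \leq \ex_{u,x,a} \partial_u g(x+a)\, \overline{\partial_u g(x)}\, h_u(a) = \ex_u \sum_{\xi} |\widehat{\partial_u g}(\xi)|^2\, \widehat{h_u}(-\xi) \leq \ex_u \|\widehat{h_u}\|_\infty \leq \Big(\ex_u \|h_u\|_{\UU^2}^4\Big)^{1/4}.\]
The last average is $|G|^{-3}$ times the number of additive quadruples respected by $\tau$. So, by Theorem~\ref{pfr}, $\tau$ agrees with an affine map on at least $(\varepsilon/2)^{O(1)}|G|$ elements of $B$.

Now $\delta^{16} \leq \ex_{a,b} \|\partial_a \partial_b f\|_{\UU^2}^4 \leq \ex_{a,b} \|\widehat{\partial_a \partial_b f}\|_\infty^2$. Hence there are a set $A \subseteq G^2$ of density at least $\delta^{16}/2$ and a map $\varphi : A \to G$ such that $|\widehat{\partial_a \partial_b f}(\varphi(a,b))|^2 \geq \delta^{16}/2$ on $A$. Apply the observation, with $g = \partial_b f$, to each row whose density is at least half that of $A$, and keep only the resulting points. Then do the same for the columns of what remains, with $g = \partial_a f$. This leaves a set of density at least $(\delta/2)^{O(1)}$ on which $\varphi$ is a Freiman bihomomorphism. Let $\Phi$ be given by Theorem~\ref{bihom}, and put $T_0(a,b,c) = \Phi(a,b) \cdot c$. Then
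\[\Lambda_G(T_0) = \ex_{a,b} |\widehat{\partial_a \partial_b f}(\Phi(a,b))|^2 \geq \exp(-O(\log^2(2/\delta))).\]
Finally, write $T_0 = T_1 + T_2$, where $T_1$ is linear in $a$ and $T_2$ does not depend on $a$. For fixed $b$ and $c$, the average of $\partial_a \partial_b \partial_c f(x)\omega^{T_1(a,b,c)}$ over $x$ and $a$ is non-negative by~\eqref{positive}. Thus $\Lambda_G(T_1) \geq |\Lambda_G(T_0)|$. Repeating this in the variable $b$ produces a trilinear form.
\end{proof}

To replace $T$ by the third derivative of a polynomial, we need three lemmas. The first is the symmetry argument of Green and Tao~\cite{GT}.

\begin{lemma}\label{symmetry}
Let $B$ be a bilinear form on a space $V$, and put $B^*(a,b) = B(a,b) - B(b,a)$. For any $g_1, g_2, g_3 : V \to \mathbb{D}$,
\[\Big|\ex_{a,b \in V} g_1(a) g_2(b) g_3(a+b)\, \omega^{B(a,b)}\Big| \leq p^{-\frac14\on{rank} B^*}.\]
\end{lemma}

\begin{proof}
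By the Cauchy--Schwarz inequality in $a$, the square of the left-hand side is at most
\[\ex_{a,b,b'} g_2(b)\, \overline{g_2(b')}\, g_3(a+b)\, \overline{g_3(a+b')}\, \omega^{B(a, b-b')}.\]
Substitute $a = s - b - b'$. For fixed $s$, the average over $b, b'$ becomes $\ex_{b,b'} h_1(b) h_2(b') \omega^{B^*(b,b')}$ for some $h_1, h_2 : V \to \mathbb{D}$. By the Cauchy--Schwarz inequality in $b$, its squared modulus is at most the probability that $B^*(\cdot, b' - b'') = 0$ for random $b', b''$, which is $p^{-\on{rank} B^*}$.
\end{proof}

The second is a weak form of the comparison between slice rank and analytic rank~\cite{AKZ, CM, Lam}. Its proof borrows from Lampert~\cite{Lam} and Flanders~\cite{Fla}.

\begin{lemma}\label{bias}
Let $S$ be a trilinear form on $G$, and write $S_c = S(\cdot, \cdot, c)$. If $\ex_c p^{-\on{rank} S_c} \geq \varepsilon$, then $S$ vanishes on $V^3$ for some subspace $V$ of codimension $O(\log^2(2/\varepsilon))$.
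\end{lemma}

\begin{proof}
Let $r = \lceil \log_p(4/\varepsilon) \rceil$. For $b \in G$, consider the subspace $Z_b = \{c : S(\cdot, b, c) = 0\}$ and its subset $Z'_b = \{c \in Z_b : \on{rank} S_c > r\}$. A given $c$ lies in $Z_b$ for a proportion $p^{-\on{rank} S_c}$ of all $b$. Hence $\ex_b (|Z_b| - 2|Z'_b|) \geq (\varepsilon - 2p^{-r})|G| \geq \varepsilon|G|/2$. So for some $b$, the subspace $Z_b$ has codimension at most $r$, and more than half of its elements $c$ have $\on{rank} S_c \leq r$. Every $c \in Z_b$ is a difference of two such elements, and so has $\on{rank} S_c \leq 2r$.

Start with $V_1 = V_2 = G$ and $V_3 = Z_b$. Let $m$ be the maximal rank of $S_c$ on $V_1 \times V_2$ for $c \in V_3$, attained at $c_0$, and suppose that $m > 0$. In suitable bases of $V_1$ and $V_2$, we have
\[S_{c_0} = \begin{pmatrix} I_m & 0 \\ 0 & 0 \end{pmatrix}, \qquad S_c = \begin{pmatrix} 0 & M_1 \\ M_2 & M_3 \end{pmatrix}\]
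for all $c$ in a subspace of codimension at most $m^2$ in $V_3$, where the blocks $M_i$ depend on $c$. Since $\on{rank} S_{c_0 + c} \leq m$, we must have $M_3 = M_2M_1$. Also, $\on{rank} M_1 + \on{rank} M_2 \leq \on{rank} S_c \leq m$. Therefore $\on{rank} M_3 \leq m/2$. So we can halve $m$ by passing to subspaces of $V_1, V_2, V_3$ of codimensions at most $m, m, m^2$. Repeat until $m = 0$, and take $V = V_1 \cap V_2 \cap V_3$. The total codimension is $O(r^2)$.
\end{proof}

The third is the trilinear case of Tidor's integration result~\cite{Tidor}.

\begin{lemma}\label{integrate}
Let $T$ be a symmetric trilinear form on a space $V$. If $p = 2$, assume also that $T(a,a,b) = T(a,b,b)$ for all $a,b$. Then there is $P : V \to \mathbb{T}$ with $\Delta_a \Delta_b \Delta_c P(x) = T(a,b,c)/p$ for all $x,a,b,c \in V$.
\end{lemma}

\begin{proof}
Fix a basis $(e_i)$ of $V$. It suffices to obtain the identity when $a,b,c$ are basis vectors. Indeed, all fourth differences of $P$ then vanish, so $\Delta_a \Delta_b \Delta_c P$ is a constant that is additive in each of $a,b,c$.

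For each multiset $\{i,j,k\}$, in which the index $l$ occurs $m_l$ times, consider $\frac1p \prod_l \binom{x_l}{m_l}$. If all $m_l < p$, this is a well-defined function $V \to \mathbb{T}$. Its third difference is $1/p$ along $(e_i, e_j, e_k)$ and $0$ along every other multiset of three basis vectors. For $p \geq 5$, we let $P$ be the sum of these functions, with coefficients $T(e_i, e_j, e_k)$ lifted to integers.

For small $p$, write $|t| \in \{0, \dots, p-1\}$ for the representative of $t \in \F_p$. For the multiset $\{i,i,i\}$, we use instead $-|x_i|/9$ when $p = 3$ and $|x_i|/8$ when $p = 2$. When $p = 2$, the multisets $\{i,i,j\}$ and $\{i,j,j\}$ have equal coefficients by assumption, and we use the single function $|x_i||x_j|/4$ for the two of them. These functions have the required third differences, as one sees from $\Delta_{e_i}^3 = -3\Delta_{e_i} - 3\Delta_{e_i}^2$ when $p = 3$ and $\Delta_{e_i}^2 = -2\Delta_{e_i}$ when $p = 2$.
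\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T$ from Proposition~\ref{trilinear}, and put $\eta = \Lambda_G(T) \geq \exp(-O(\log^2(2/\delta)))$. For fixed $x$ and $c$, the expression $\partial_a \partial_b \partial_c f(x)$ has the form $g_1(a)g_2(b)g_3(a+b)$. By Lemma~\ref{symmetry} and H\"older's inequality, the form $S(a,b,c) = T(a,b,c) - T(b,a,c)$ satisfies $\ex_c p^{-\on{rank} S_c} \geq \eta^4$. Apply Lemma~\ref{bias} to $S$, and argue in the same way for the transposition of $b$ and $c$. We obtain a subspace $V$ of codimension $O(\log^2(2/\eta))$ on which $T$ is symmetric. By~\eqref{monotone}, $\Lambda_V(T) \geq \eta$.

If $p = 2$, substitute $c = s + a$ in $\Lambda_V(T)$. For fixed $x$ and $s$, the expression $\partial_a \partial_b \partial_{s+a} f(x)$ again has the form $g_1(a)g_2(b)g_3(a+b)$. The exponent becomes $B(a,b) = T(a,b,s) + T(a,a,b)$, which is bilinear on $V$ because $T$ is symmetric and $p = 2$. By Lemma~\ref{symmetry}, the form $B^*(a,b) = T(a,a,b) - T(a,b,b)$ has rank at most $4\log_2 \eta^{-1}$. We replace $V$ by the kernel of $B^*$, and by~\eqref{monotone} we still have $\Lambda_V(T) \geq \eta$.

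For every $p$, Lemma~\ref{integrate} now applies to $T$ on $V$ and gives a non-classical polynomial $P$ of degree at most $3$. Define $g_x : V \to \mathbb{D}$ by $g_x(v) = f(x+v)\on{e}(P(v))$. Then $\Lambda_V(T) = \ex_{x \in G} \|g_x\|_{\UU^3}^8$, so $\|g_{x_0}\|_{\UU^3}^8 \geq \eta$ for some $x_0$. By Theorem~\ref{u3}, there is $P' : V \to \mathbb{T}$ of degree at most $2$ with
\[\Big|\ex_{v \in V} f(x_0 + v) \on{e}(P(v) + P'(v))\Big| \geq (\eta/2)^{O(1)}.\]
Let $\pi$ be a linear projection of $G$ onto $V$, and put $q_0(x) = (P + P')(\pi(x - x_0))$. The indicator function of $x_0 + V$ equals $\ex_{\xi \in V^\perp} \omega^{\xi \cdot (x - x_0)}$. So for some $\xi$, the polynomial $q(x) = q_0(x) + (\xi \cdot x)/p$, which has degree at most $3$, satisfies
\[\Big|\ex_{x \in G} f(x) \on{e}(q(x))\Big| \geq p^{-\on{codim} V} (\eta/2)^{O(1)} \geq \exp\big(-O(\log^4(2/\delta))\big). \qedhere\]
\end{proof}

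\noindent\textbf{Remark.} The results of~\cite{AKZ, CM, Lam} give Lemma~\ref{bias} with codimension $O(\log(2/\varepsilon))$. Quoting them instead lowers the exponent in Theorem~\ref{main} from $4$ to $2$. The only superpolynomial loss that then remains is the count $p^{m^2}$ of subspaces, used once in Step 2 and once in Step 3.

\end{document}
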